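\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{step}{Step}
}
{\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hn}{\mathcal{H}_n(0)}
\newcommand{\mcp}{\mathcal{M}(P)}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\subqed}{\quad\hbox{\framebox[2pt]{\rule{0pt}{3pt}}}}

\begin{document}

\title{Label Sets, Splittings and Supersolvable Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara proved that the supersolvable lattices of rank $n$ are exactly the
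finite graded lattices admitting an $S_n$ EL-labeling. We give a short,
self-contained proof. Each label splits the sublattice generated by the
increasing chain and a second maximal chain into the elements above one meet and
the elements below one join. These splittings embed the sublattice in a
Boolean lattice. We also give a short proof of McNamara's companion theorem,
which characterizes $S_n$ EL-shellability of bowtie-free posets by means of
0-Hecke algebra actions.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{St} defined supersolvable lattices and showed that they carry
EL-labelings in which every maximal chain is labeled by a permutation.
McNamara \cite{Mc} proved the converse. His argument closes a maximal chain
under a 0-Hecke algebra action, identifies the resulting chains with an
interval of the weak order by means of Tits' Word Theorem, and deduces that
their union is a distributive sublattice. Later work supplies a second route.
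McNamara and Thomas \cite{MT} showed that the increasing chain is left
modular. Thomas \cite{Th}, and more simply Foldes and Woodroofe \cite{FW},
derived from graded left modularity a further modular law, and then two
families of lattice identities by a simultaneous induction. Birkhoff's
argument for two chains in a modular lattice \cite[{\S}III.7]{Bi} then
completes the proof.

Our purpose is to give a direct proof. We send each element to the set of
labels below it, and check that this map embeds the relevant sublattice in
the Boolean lattice. The check rests on the fact that, for any two elements
$p$ and $q$ of a lattice, the elements lying above $p$ or below $q$ form a
sublattice. No operators on chains, modular laws or normal forms are needed,
and the implication is deduced from the definitions alone.

Section~\ref{sec-snell} recalls the terminology and states the theorem, and
Section~\ref{sec-good} does the same for the second theorem of \cite{Mc}, which
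concerns good $\hn$ actions. We prove the first theorem in
Section~\ref{sec-proof1}, which can be read immediately after
Section~\ref{sec-snell}. In Section~\ref{sec-proof2} we prove the second,
replacing the analysis of braid classes in \cite{Mc} by one local observation
and one induction. Both directions of both theorems are included.

\section{Snellings and Supersolvable Lattices}\label{sec-snell}

All posets in this paper are finite and graded of rank $n$, with $\hat0$,
$\hat1$ and rank function $\rk$. We write $[i]=\{1,\ldots,i\}$, so that
$[0]=\emptyset$, and $B_n$ for the lattice of subsets of $[n]$. An
\emph{edge} is a pair $(x,y)$ in which $y$ covers $x$. Once the edges are
labeled by integers, a maximal chain of an interval is called
\emph{increasing} if its labels increase from bottom to top.

\begin{definition}
An \emph{$S_n$ EL-labeling}, or \emph{snelling}, of a poset $P$ is a labeling
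of its edges such that
\begin{itemize}
\item[(i)] each maximal chain of $P$ uses each of the labels $1,\ldots,n$ once;
\item[(ii)] each interval of $P$ has exactly one increasing maximal chain.
\end{itemize}
If $P$ has a snelling, it is called \emph{$S_n$ EL-shellable}.
\end{definition}

By (i), all maximal chains of $[x,y]$ use the same labels, namely those missing
from fixed maximal chains of $[\hat0,x]$ and $[y,\hat1]$. The increasing chain
is therefore lexicographically first, as is required of an EL-labeling in
\cite{Bj}.

\begin{definition}[\cite{St}]
A maximal chain $\m$ of a lattice $L$ is an \emph{M-chain} if, for every chain
$\cc$ of $L$, the sublattice generated by $\m\cup\cc$ is distributive. A
lattice with an M-chain is \emph{supersolvable}.
\end{definition}

Since sublattices of distributive lattices are distributive, it is enough to
test maximal chains $\cc$. Here is the main result of \cite{Mc}.

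\begin{theorem}[McNamara]\label{thm1}
Let $L$ be a finite graded lattice of rank $n$. Then $L$ has a snelling if
and only if it is supersolvable.
\end{theorem}

\section{Good $\mathcal{H}_{\lowercase{n}}(0)$ Actions}\label{sec-good}

Let $\mcp$ be the set of maximal chains of a poset $P$.

\begin{definition}
A \emph{local $\hn$ action} on $P$ consists of maps
$U_1,\ldots,U_{n-1}$ from $\mcp$ to itself such that $U_i\cc$ and $\cc$ always
agree outside rank $i$, and
\[
U_i^2=U_i,\qquad U_iU_j=U_jU_i\ \ (|i-j|\geq2),\qquad
U_iU_jU_i=U_jU_iU_j\ \ (|i-j|=1).
\]
The \emph{descent set} of $\cc$ is $\Des(\cc)=\{i: U_i\cc\neq\cc\}$. When
$i\in\Des(\cc)$, we call the passage from $\cc$ to $U_i\cc$ a \emph{move} at $i$.
\end{definition}

Such an action makes $\mathbb{C}\mcp$ a module over the 0-Hecke algebra $\hn$;
let $\chi_P$ be its character. The irreducible representations of $\hn$ are
one-dimensional and are indexed by the subsets $S$ of $[n-1]$, with $U_i$
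acting as $1$ for $i\in S$ and as $0$ otherwise \cite{No}. Writing $\chi_S$
for their characters and $b_S$ for their multiplicities as composition factors,
we have $\chi_P=\sum_S b_S\chi_S$.

For $S\subseteq[n-1]$, put $S^c=[n-1]-S$ and let $\alpha_P(S)$ count the
chains of $P$ whose set of ranks is $S$. Define $\beta_P$ by
$\alpha_P(S)=\sum_{R\subseteq S}\beta_P(R)$. In terms of the fundamental
quasisymmetric functions $L_{S,n}$, Ehrenborg's flag function \cite{Eh} is
$F_P=\sum_S\beta_P(S)L_{S,n}$. Following \cite{Mc}, we set
$\ch(\chi_P)=\sum_S b_SL_{S,n}$ and $\omega L_{S,n}=L_{S^c,n}$, and we call
the action \emph{good} if $\omega F_P=\ch(\chi_P)$. As the $L_{S,n}$ are
linearly independent, this says that
\begin{equation}\label{eq:good}
b_{S^c}=\beta_P(S)\quad\mbox{for all $S\subseteq[n-1]$.}
\end{equation}

A \emph{bowtie} in $P$ is a pair of distinct elements, each of which covers
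both members of another pair of distinct elements.

\begin{theorem}[McNamara]\label{thm2}
A finite graded poset of rank $n$ with $\hat0$ and $\hat1$ and with no bowtie
has a snelling if and only if it has a good $\hn$ action.
\end{theorem}

A lattice has no bowtie, so the two theorems combine as follows.

\begin{corollary}
For finite graded lattices of rank $n$, supersolvability, the existence of a
snelling and the existence of a good $\hn$ action are equivalent.
\end{corollary}

\section{Snellings Give Splittings}\label{sec-proof1}

In this section we prove Theorem~\ref{thm1}. Suppose first that $L$ has a
snelling, and let $\m: m_0<m_1<\cdots<m_n$ be its increasing maximal chain.
As in \cite{Mc}, let $\Lambda(x)$ be the set of labels on any maximal chain of
$[\hat0,x]$. Then $\Lambda:L\to B_n$ preserves order, $|\Lambda(x)|=\rk(x)$ and
$\Lambda(m_i)=[i]$.

Fix a maximal chain $\cc: c_0<c_1<\cdots<c_n$, and let $K$ be the sublattice
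generated by $\m\cup\cc$. We show in three steps that $K$ is distributive. The
first is essentially in \cite[{\S}3]{MT}.

\begin{step}\label{step:labels}
For $x\in L$ and $0\leq i\leq n$,
\[
\Lambda(x\wedge m_i)=\Lambda(x)\cap[i]\quad\mbox{and}\quad
\Lambda(x\vee m_i)=\Lambda(x)\cup[i].
\]
\end{step}

If $\Lambda(z)=[i]$, then the increasing chains of $[\hat0,z]$ and $[z,\hat1]$
together form an increasing chain, so $z=m_i$. Now an increasing chain uses
its labels from $[i]$ before all its other labels. Hence the increasing chain
of $[\hat0,x]$ contains an element $u$ with $\Lambda(u)=\Lambda(x)\cap[i]$, and
the increasing chain of $[u,\hat1]$ contains an element with label set $[i]$,
which must be $m_i$. Thus $u\leq x\wedge m_i$, and
\[
\Lambda(x)\cap[i]=\Lambda(u)\subseteq\Lambda(x\wedge m_i)
\subseteq\Lambda(x)\cap[i].
\]
Dually, the increasing chain of $[x,\hat1]$ contains an element $v$ with
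$\Lambda(v)=\Lambda(x)\cup[i]$, and that of $[\hat0,v]$ contains $m_i$. So
$x\vee m_i\leq v$, which gives the second equality.
\subqed

For $a\in[n]$, let $(c_{j-1},c_j)$ be the edge of $\cc$ labeled $a$, and put
\[
p_a=m_a\wedge c_j,\qquad q_a=m_{a-1}\vee c_{j-1}.
\]

\begin{step}\label{step:split}
Every $x\in K$ satisfies $x\geq p_a$ or $x\leq q_a$.
\end{step}

Each element of $\m$ is above $m_a$ or below $m_{a-1}$, and each element of
$\cc$ is above $c_j$ or below $c_{j-1}$, so the generators of $K$ have this
property. Suppose $x$ and $y$ have it. If one of them is above $p_a$, so is
$x\vee y$; otherwise both are below $q_a$, and so is $x\vee y$. Dually,
$x\wedge y$ has the property.
\subqed

\begin{step}\label{step:embed}
The map $\Lambda$ embeds $K$ as a sublattice of $B_n$.
\end{step}

By Step~\ref{step:labels}, $a\in\Lambda(p_a)$ and $a\notin\Lambda(q_a)$. Since
$\Lambda$ preserves order, Step~\ref{step:split} shows that for $x\in K$,
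\[
a\in\Lambda(x)\ \Leftrightarrow\ x\geq p_a,\qquad\qquad
a\notin\Lambda(x)\ \Leftrightarrow\ x\leq q_a.
\]
For $x,y\in K$, the first equivalence gives
$\Lambda(x\wedge y)=\Lambda(x)\cap\Lambda(y)$ and the second gives
$\Lambda(x\vee y)=\Lambda(x)\cup\Lambda(y)$. Finally, if
$\Lambda(x)=\Lambda(y)$, then $x$, $y$ and $x\vee y$ have the same label set,
hence the same rank, and so $x=x\vee y=y$.
\subqed

Therefore $K$ is distributive, and $\m$ is an M-chain.

\medskip

The reverse implication is Stanley's \cite{St}, and we include the argument.
Let $\m: m_0<\cdots<m_n$ be an M-chain, and for $x\in L$ define
\begin{equation}\label{eq:lambda}
\Lambda(x)=\{a\in[n]: m_a\leq m_{a-1}\vee x\}.
\end{equation}
For a maximal chain $\cc$, the sublattice $K_\cc$ generated by $\m\cup\cc$ is
distributive of rank $n$. It is thus isomorphic to the lattice of order ideals
of an $n$-element poset \cite[{\S}3.4]{ec1}, whose elements we number so that
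$m_i$ corresponds to $[i]$. Since $[a]\subseteq[a-1]\cup I$ exactly when
$a\in I$, this isomorphism is the restriction of $\Lambda$. In particular,
$\Lambda$ gains one element along each edge of $\cc$. Labeling each edge of $L$
by the element gained, we obtain condition (i).

Given $x<y$, put $z_i=x\vee(m_i\wedge y)$ for $0\leq i\leq n$. For every $\cc$
through $x$ and $y$, we have $z_i\in K_\cc$, and so
$\Lambda(z_i)=\Lambda(x)\cup([i]\cap\Lambda(y))$. The distinct $z_i$ therefore
form an increasing maximal chain of $[x,y]$. If $\cc$ is itself increasing
between $x$ and $y$, then each of its elements in $[x,y]$ has the same image
under $\Lambda$ as some $z_i$, and equals $z_i$ because $\Lambda$ is injective
on $K_\cc$. This gives (ii) and proves Theorem~\ref{thm1}.
\qed

\begin{example}
In the lattice of partitions of $[4]$, label the merging of blocks $B$ and $B'$
by $\max\{\min B,\min B'\}-1$. Omitting singleton blocks, $\m$ is
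$\hat0<12<123<\hat1$. Take $\cc$ to be $\hat0<24<234<\hat1$, with labels
$3,2,1$. Then $p_2=123\wedge234=23$ and $q_2=12\vee24=124$. The lattice
$K\cong B_3$ splits into $\{23,123,234,\hat1\}$ and $\{\hat0,12,24,124\}$.
The partition $13$ is neither above $p_2$ nor below $q_2$, so the splitting
does not extend to the whole lattice.
\end{example}

\begin{remark}
Splittings of a lattice into a filter and an ideal go back to Whitman \cite{Wh},
and Step~\ref{step:split} is the familiar argument behind the Splitting Theorem
for free products \cite[Thm.~VI.1.11]{Gr}. Thomas \cite{Th} applies that
theorem to a chain and a single element on the way to a modular law. Meets and
joins of the shape of $p_a$ and $q_a$ also occur in his account of Birkhoff's
argument. The point here is that one splitting for each label already
gives distributivity.
\end{remark}

\begin{remark}
We also recover the description of $K$ in \cite{Mc}. Write $a\preceq b$ if
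$a\leq b$ and the label $a$ occurs no later than $b$ along $\cc$. The sets $[i]$
and $\Lambda(c_j)$ are order ideals of $([n],\preceq)$, and $\Lambda(p_b)$ is the
principal ideal of $b$. Hence $\Lambda(K)$ is the lattice of all order ideals
of $([n],\preceq)$.
\end{remark}

\begin{remark}
The same steps reprove the result of \cite{FW} that a maximal chain $\m$ is an
M-chain if $\rk(x\wedge m_i)+\rk(x\vee m_i)=\rk(x)+i$ for all $x$ and $i$.
Define $\Lambda$ by \eqref{eq:lambda}. Subtracting the identities for $i=a$ and
$i=a-1$ shows that $a\in\Lambda(x)$ exactly when
$x\wedge m_a\neq x\wedge m_{a-1}$, and that these two elements then differ in
rank by $1$. So $\Lambda$ preserves order, $|\Lambda(x)|=\rk(x)$, and the
truth of $a\in\Lambda(x)$ is unchanged when $x$ is replaced by $x\wedge m_a$ or
by $x\vee m_{a-1}$. Choosing $j$ with $a\in\Lambda(c_j)-\Lambda(c_{j-1})$, we
have all that Steps~\ref{step:split} and~\ref{step:embed} require.
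\end{remark}

\section{Good Actions Give Snellings}\label{sec-proof2}

We turn to Theorem~\ref{thm2}, beginning with two lemmas valid for any local
$\hn$ action. For a permutation $w\in S_n$, let $\Des(w)=\{i:w(i)>w(i+1)\}$.
With $s_i$ the transposition $(i,i+1)$, the permutation $ws_i$ arises from $w$
by exchanging the entries in positions $i$ and $i+1$.

We use one standard fact. Any two reduced words for $w$ are connected by braid
and commutation relations \cite[Thm.~3.3.1]{BB}, so the product $U_w$ of the
$U_i$ along a reduced word depends only on $w$. Consequently $U_iU_w$ equals
$U_{s_iw}$ if $s_iw$ is longer than $w$, and equals $U_w$ otherwise. Our first
lemma appears in \cite[{\S}6]{Mc}; the proof below is the usual argument
that the 0-Hecke monoid is $\mathcal{J}$-trivial (see \cite{DHST}).

\begin{lemma}\label{lem:acyclic}
If $U_{i_1}\cdots U_{i_r}\cc=\cc$, then every $U_{i_k}$ fixes $\cc$. In
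particular, no sequence of moves revisits a chain, so every sequence of moves
is finite.
\end{lemma}

\begin{proof}
Choose $w$ of greatest length with $U_w\cc=\cc$; the identity is a candidate.
If $s_{i_r}w$ were longer than $w$, then $U_{i_1}\cdots U_{i_r}U_w$ would be
$U_v$ for some $v$ longer than $w$, and it fixes $\cc$. This is impossible, so
$U_{i_r}U_w=U_w$ and hence $U_{i_r}\cc=\cc$. Delete $U_{i_r}$ and repeat.
\end{proof}

The next lemma packages the character computation of \cite{Mc}.

\begin{lemma}\label{lem:count}
A local $\hn$ action is good if and only if, for every $S\subseteq[n-1]$, each
chain with rank set $S$ lies in exactly one maximal chain $\cc$ with
$\Des(\cc)\subseteq S$.
\end{lemma}

\begin{proof}
Let $V$ be the product, in any order, of the $U_i$ with $i\in S^c$. The trace of
$V$ counts the maximal chains that it fixes, so Lemma~\ref{lem:acyclic} gives
\[
\#\{\cc:\Des(\cc)\subseteq S\}=\chi_P(V)=\sum_{R\subseteq S}b_{R^c}.
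\]
By inclusion-exclusion, \eqref{eq:good} holds if and only if this number is
$\alpha_P(S)$ for every $S$. Each chain with rank set $S$ has at least one
extension of the required kind: extend it arbitrarily, and make moves at ranks
outside $S$ for as long as possible. So the number is $\alpha_P(S)$ precisely
when all these extensions are unique.
\end{proof}

Suppose that $P$ has a snelling. As in \cite{Mc}, let $U_i$ replace the part of
a maximal chain between ranks $i-1$ and $i+1$ by the increasing chain with the
same ends. These maps are local and idempotent, and they commute when
$|i-j|\geq2$. On labels, $U_i$ sorts positions $i$ and $i+1$. Thus
$U_iU_{i+1}U_i$ and $U_{i+1}U_iU_{i+1}$ both sort positions $i,i+1,i+2$, and
both replace the part between ranks $i-1$ and $i+2$ by the increasing chain.
We therefore have a local action, in which $\Des(\cc)$ is the descent set of
the labels of $\cc$. An extension of a chain with rank set $S$ has its descents
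in $S$ exactly when it fills every gap with an increasing chain. By
Lemma~\ref{lem:count}, the action is good.

Conversely, suppose that $P$ has a good action and no bowtie. We follow the plan
of \cite{Mc}, credited there to Stanley, of labeling a chain by the permutation
that records its moves. The first two steps below show that this is
well defined and has the correct descents. The third is the concluding argument
of \cite{Mc}.

\setcounter{step}{0}
\begin{step}\label{step:local}
Let $i\in\Des(\cc)$.
\begin{itemize}
\item[(a)] If $|i-j|\geq2$, then $j\in\Des(\cc)$ if and only if
$j\in\Des(U_i\cc)$.
\item[(b)] If $|i-j|=1$, then $j\in\Des(\cc)$ if and only if
$j\in\Des(U_i\cc)$ and $i\in\Des(U_jU_i\cc)$.
\end{itemize}
The same holds for a permutation $w$ with $i\in\Des(w)$, on replacing $\cc$,
$U_i\cc$ and $U_jU_i\cc$ by $w$, $ws_i$ and $ws_is_j$.
\end{step}

For (a), note that at rank $j$ the chain $U_i\cc$ agrees with $\cc$, while
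$U_jU_i\cc=U_iU_j\cc$ agrees with $U_j\cc$.

For (b), if $U_j\cc=\cc$, then $U_iU_jU_i\cc=U_jU_iU_j\cc=U_jU_i\cc$, so
$i\notin\Des(U_jU_i\cc)$. Now let $j\in\Des(\cc)$, and record a chain by its
elements of ranks $i$ and $j$, in that order. Say
\[
\cc=(x,y),\qquad U_i\cc=(x',y),\qquad U_j\cc=(x,y'),
\]
where $x'\neq x$ and $y'\neq y$. If $U_i$ fixed $U_jU_i\cc$, then
$U_jU_iU_j\cc=U_jU_i\cc$ would contain $x'$, forcing $U_iU_j\cc=(x',y')$. The
elements $x,x',y,y'$ would then form a bowtie. Hence $i\in\Des(U_jU_i\cc)$.
Since $U_i$ fixes $U_i\cc$, it follows that $U_jU_i\cc\neq U_i\cc$, that is,
$j\in\Des(U_i\cc)$.

For permutations, (a) is clear, and both sides of (b) say that the three
entries of $w$ affected by $s_i$ and $s_j$ are decreasing.
\subqed

\begin{step}\label{step:perm}
There are permutations $w_\cc\in S_n$, for $\cc\in\mcp$, such that
\[
\Des(w_\cc)=\Des(\cc)\qquad\mbox{and}\qquad
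w_{U_j\cc}=w_\cc s_j\ \mbox{ for all $j\in\Des(\cc)$.}
\]
\end{step}

We argue in the manner of Newman's diamond lemma \cite{Ne}, by induction on the
greatest number of successive moves that can be made from $\cc$. This number is
finite by Lemma~\ref{lem:acyclic}. If it is zero, let $w_\cc$ be the identity.
Otherwise choose $i\in\Des(\cc)$ and set $w_\cc=w_{U_i\cc}s_i$.

By induction, $w_\cc s_i$ has the same descents as $U_i\cc$. In particular it has
none at $i$, so $i\in\Des(w_\cc)$. Moreover, whenever $j\in\Des(U_i\cc)$, the
permutation $w_\cc s_is_j=w_{U_jU_i\cc}$ has the same descents as
$U_jU_i\cc$. Applying Step~\ref{step:local} to both $\cc$ and $w_\cc$, we get
$\Des(w_\cc)=\Des(\cc)$.

Now let $j\in\Des(\cc)$ with $j\neq i$. According as $|i-j|\geq2$ or $|i-j|=1$,
consider the equation
\[
U_jU_i\cc=U_iU_j\cc\qquad\mbox{or}\qquad U_iU_jU_i\cc=U_jU_iU_j\cc.
\]
By Step~\ref{step:local}, used also with $i$ and $j$ exchanged, every operator
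applied on either side makes a move. The induction hypothesis therefore yields
\[
w_\cc s_is_j=w_{U_j\cc}s_i\qquad\mbox{or}\qquad
w_\cc s_is_js_i=w_{U_j\cc}s_is_j.
\]
As $s_is_j=s_js_i$ in the first case and $s_is_js_i=s_js_is_j$ in the second,
cancellation gives $w_{U_j\cc}=w_\cc s_j$.
\subqed

\begin{step}
Giving the $k$th edge of each maximal chain $\cc$ the label $w_\cc(k)$ defines a
snelling of $P$.
\end{step}

Let $(x,y)$ be the $k$th edge of $\cc$, and put $S=\{k-1,k\}\cap[n-1]$. A move at
a rank outside $S$ changes neither this edge nor, by Step~\ref{step:perm}, the
value $w_\cc(k)$. Such moves eventually lead to a maximal chain through $x$ and
$y$ with all its descents in $S$, and by Lemma~\ref{lem:count} there is only one.
So the label of $(x,y)$ is independent of $\cc$, and condition (i) holds.

For (ii), let $x<y$, and fix maximal chains of $[\hat0,x]$ and $[y,\hat1]$. Their
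union, with $\hat0$ and $\hat1$ removed, has rank set
\[
S=\{k\in[n-1]:k\leq\rk(x)\mbox{ or }k\geq\rk(y)\}.
\]
Its extensions $\cc\in\mcp$ correspond to the maximal chains of $[x,y]$. Since
$\Des(\cc)=\Des(w_\cc)$, those with $\Des(\cc)\subseteq S$ correspond to the
increasing ones. By Lemma~\ref{lem:count} there is exactly one, and the proof of
Theorem~\ref{thm2} is complete.
\qed

\end{document}
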